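# Center Vortices and the Infrared Limit of the Ghost Form Factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ghost form factor of four-dimensional SU(2) lattice Yang–Mills theory in a family of gauges of Landau and Coulomb type, acting on blocks of side $b$. An angle $\alpha$ interpolates between maximal center gauge ($\alpha=\pi/2$) and Landau gauge ($\alpha=\pi$). For $\beta<1/36$ and $\alpha<\pi$ we prove that the form factor tends to $3/(2\sin^2\alpha)$ as $b\to\infty$, uniformly in momentum and volume. It is therefore infrared finite at every large fixed $b$. At $\alpha=\pi$ it grows at least like a power of $b$, and vortex removal brings it back to $3/2$. For $3\pi/4<\alpha<\pi$ the gauge feels the center and the vortices lie on the Gribov horizon, yet the form factor is finite.

## I. Gauges that feel the center

The confinement scenarios of Kugo and Ojima [1] and of Gribov and Zwanziger [2] call for an infrared divergent ghost form factor. Simulations showed that its enhancement is lost when center vortices are removed [3], and thin vortices were found to lie on the Gribov horizon [4]. From this evidence Reinhardt [5] proposed two rules:

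- **(i)** If a gauge feels the center and the vortices lie on its horizon, the form factor diverges. Vortex removal eliminates the divergence.
- **(ii)** If a gauge does not feel the center, the form factor is finite and is qualitatively unaffected by vortex removal.

Later work confirmed the effect of vortex removal in Coulomb gauge and in three dimensions [6]. Large lattices, however, favour a finite form factor in Landau gauge [7,8], and so do strong-coupling simulations [9]. All these results are numerical. The rigorous upper bound of Cucchieri and Mendes [7] contains the lowest Faddeev–Popov eigenvalue, which must itself be measured. We know of no proof that the form factor stays bounded in infinite volume in any gauge of Landau type in three or four dimensions. We give one below and use it to test both rules.

Regard SU(2) as the unit sphere of quaternions. We use the Wilson action $S=\beta\sum_P(1-\frac12\mathrm{tr}\,U_P)$ on a periodic four-dimensional lattice of side $bL$, where $L\ge4$ is a power of two. The gauge is fixed on the whole lattice ($d=4$, Landau type) or on a time slice ($d=3$, Coulomb type).

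Divide this $d$-dimensional lattice into blocks of side $b$. As in Balaban's block axial gauge [10], set the links of a spanning tree of each block to 1. The blocks form a torus $T$ with $N=L^d$ sites, and each edge $e=(x,y)$ of $T$ carries $n=b^{d-1}$ links. The remaining freedom $V_\ell=g_xU_\ell g_y^{-1}$ is fixed by

$$
F_\alpha=\sum_e\sum_{\ell\in e}\ \min_{z_\ell=\pm1}\Big[\tfrac12\,\mathrm{dist}^2(V_\ell,z_\ell)+\mu\,\mathbf 1_{z_\ell=-1}\Big]\to\min ,
\tag{1}
$$

where $\mu=\pi(\alpha-\pi/2)$ and $\pi/2\le\alpha\le\pi$. Unless stated otherwise we take the absolute minimum. For $b=1$ and $\alpha=\pi$ this is Landau or Coulomb gauge with the logarithmic gluon field [11]. The condition feels the center whenever $\alpha>\pi/2$.

Write $V_\ell=z_\ell e^{A_\ell}$. Then $|A_\ell|\le\alpha$ if $z_\ell=1$, and $|A_\ell|\le\pi-\alpha$ if $z_\ell=-1$. The link energy has a concave kink at angle $\alpha$, and no link of a minimum lies on it. Put

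$$
j_e=\frac1n\sum_{\ell\in e}A_\ell,\qquad c_e=\frac1n\sum_{\ell\in e}\Gamma(A_\ell),\qquad
\Gamma(A)=\hat A\hat A^T+\theta\cot\theta\,(1-\hat A\hat A^T),
$$

with $\theta=|A|$ and $\hat A=A/\theta$. Expanding $F_\alpha/n$ in $g=e^\psi$ gives the condition $\mathrm{div}\,j=0$ and the Faddeev–Popov form

$$
M(\psi)=\sum_e\big[\nabla\psi\cdot c_e\nabla\psi+2\,j_e\cdot(\psi_x\times\psi_y)\big]\ \ge0 .
\tag{2}
$$

For nonzero block momenta the ghost form factor is

$$
G(p)=\frac{\hat p^2}{3N}\sum_{x,y}e^{ip(x-y)}\langle\mathrm{tr}\,M^{-1}_{xy}\rangle ,\qquad \hat p^2=4\sum_\nu\sin^2\frac{p_\nu}2 .
$$

It equals 1 for $U=1$. Let $u$ be a cosine or sine wave of fixed colour, normalized by $\sum|\nabla u|^2=N$. Then $G(p)$ is the average over colours and waves of $\langle G_u\rangle$, where $G_u=N^{-1}\Delta u\cdot M^{-1}\Delta u$.

Throughout, positive constants $c,C$ may depend on $\alpha$ and $\beta$, but not on $b$, $L$ or $p$.

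**Theorem 1.** *Let $\alpha=\pi$. For every $\beta\ge0$ and every choice among the local minima of (1), $G(p)\ge c\,b^{(d-1)/3}$.*

*Proof.* Let $D_k$ be the representation of dimension $k\ge2$, with character $\chi_k$. For $\ell,\ell'\in e$, the quantity $\chi_k(U_\ell U_{\ell'}^{-1})$ is a Wilson loop running through two trees. It contains at least $c|\ell-\ell'|$ links of which no two share a plaquette. Given all other links, these are independent, with densities at least $e^{-12\beta}$ relative to Haar measure. As in [12], the expectation of the loop is therefore at most $k(1-e^{-12\beta})^{c|\ell-\ell'|}$ in modulus. Hence

$$
\Big\langle\Big\|\frac1n\sum_{\ell\in e}D_k(U_\ell)\Big\|_{\rm HS}^2\Big\rangle\le\frac{Ck}n .
\tag{3}
$$

The norm in (3) is gauge invariant.

The function $\gamma=\frac13\mathrm{tr}\,\Gamma=\frac13(1+2\theta\cot\theta)$ on $S^3$ has the expansion

$$\gamma=\frac43\sum_{k\ge2}\frac{(-1)^kk}{k^2-1}\chi_k .$$

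So $\Delta_{S^3}\gamma=\frac43(\delta_{-1}-1)\ge-\frac43$, which gives $\gamma\le e^{t\Delta_{S^3}}\gamma+4t/3$. With (3) and the choice $t=n^{-1/3}$,

$$
\langle\tfrac13\mathrm{tr}\,c_e\rangle\le \tfrac43t+Cn^{-1/2}\sum_{k\ge2}e^{-t(k^2-1)}\le Cn^{-1/3}.
$$

The Cauchy–Schwarz inequality gives $G_u\ge N/M(u)$, and the cross product in (2) vanishes on $u$. Average over colours and apply Jensen's inequality. ∎

This is a divergence as the resolution $1/b$ of the gauge goes to zero. It is not a divergence as $p\to0$ at fixed $b$.

For general $\alpha$, the identity $3\gamma\sin^2\theta=(\theta\sin^2\theta)'$ shows that the Haar average of $\Gamma(A)$ is $\bar c$ times the unit matrix, where

$$
\bar c=\frac2\pi\Big(\int_0^\alpha+\int_0^{\pi-\alpha}\Big)\gamma\sin^2\theta\,d\theta=\frac23\sin^2\alpha .
\tag{4}
$$

This is a pure surface term at the kink, where $z_\ell$ changes sign. The main result says that it determines the ghost propagator down to zero momentum.

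**Theorem 2.** *Let $d\in\{3,4\}$, $\pi/2\le\alpha<\pi$ and $0\le\beta<1/36$. Then*

$$
\lim_{b\to\infty}\ \sup_{L}\ \sup_{p\ne0}\ \Big|G(p)-\frac3{2\sin^2\alpha}\Big|=0 .
$$

*In particular, at each sufficiently large fixed $b$, the form factor is bounded uniformly in momentum and volume.*

The proof occupies Appendices A–D. It is not a perturbative expansion, because at any fixed $b$ a large lattice contains rare regions where $M$ is nearly singular. These regions must be controlled on all scales.

To compare with rule (i), define center projection by fixing the gauge $\alpha=\pi/2$ and replacing each link by the sign of its trace.

**Proposition 1.** *For $\alpha>3\pi/4$, the center projected configuration lies on the Gribov horizon of the gauge (1), with probability tending to one as $b\to\infty$, uniformly in $L$.*

*Proof.* Let $g$ minimize $F_\alpha$ on this configuration. As in [4], $\psi_x=g_x\xi g_x^{-1}$ is a zero mode for every colour vector $\xi$. If all these modes are constant, then $g$ is center valued up to a global rotation. In that case $F_\alpha\ge\mu\bar x\,ndN$, where $\bar x$ is the average over edges of the fraction of links carrying the minority sign.

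On the other hand, taking $g=1$ on even blocks and $g=\mathbf i$ on odd blocks gives $F_\alpha=ndN\pi^2/8$. By (3) the links on an edge become equidistributed in any gauge, so $\bar x\to1/2$ in probability. Since $\mu>\pi^2/4$, a center valued $g$ is then not a minimum. ∎

For $3\pi/4<\alpha<\pi$ and large $b$, both premises of rule (i) hold, but the form factor is bounded. The rule is therefore false as a general statement about gauges.

## II. Gauges that do not feel the center

At $\alpha=\pi/2$, condition (1) is invariant under $U_\ell\to-U_\ell$. It is the logarithmic block form of maximal center gauge. For the usual maximal center gauge a finite form factor was seen numerically in [13]. Following de Forcrand and D'Elia [14], we remove vortices by multiplying each link in this gauge by the sign of its trace.

**Corollary.** *Let $\beta<1/36$. In the gauge $\alpha=\pi/2$, $G(p)\to3/2$ as $b\to\infty$, uniformly in $p$ and $L$. After vortex removal, every gauge (1), including $\alpha=\pi$, has exactly this same form factor.*

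*Proof.* The first claim is a case of Theorem 2. Let $V$ minimize $F_{\pi/2}$, and let $V'=e^A$ be the vortex removed field. For every $g$,

$$
F_\alpha(V'^g)\ge F_{\pi/2}(V'^g)=F_{\pi/2}(V^g)\ge F_{\pi/2}(V)=F_\alpha(V').
$$

So $V'$ is an absolute minimum of $F_\alpha$, with the same $A$ and the same $M$. Any other minimum also minimizes $F_{\pi/2}$. By Appendix A it almost surely has the same $A$, up to a global rotation. ∎

This proves rule (ii) for the gauge $\alpha=\pi/2$. Together with Theorem 1, it also shows that vortex removal at $\alpha=\pi$ lowers the form factor from at least $c\,b^{(d-1)/3}$ to $3/2+o(1)$.

Two ingredients of the proof hold without blocks. They apply to the logarithmic Landau, Coulomb and maximal center gauges themselves.

**Proposition 2.** *Let $b=1$ and $\pi/2\le\alpha\le\pi$.*

*(a) For every $\beta\ge0$, $N^{-1}\sum_{p\ne0}G(p)\le C$.*

*(b) For $\beta<1/36$, every component of the propagator of $A$ is at most $(2/3-24\beta)^{-1}$, for all momenta and volumes.*

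Part (b) is proved in Appendix A and part (a) in Appendix B.

## III. Conclusions

For gauges of the form (1) with large blocks, the infrared ghost form factor at strong coupling is governed by the stiffness (4). Center sensitivity, even combined with vortices on the horizon, does not make it diverge. The growth in Theorem 1 occurs at the single value of $\alpha$ where this stiffness vanishes, and vortex removal restores the stiffness.

Wilson loops obey an area law at small $\beta$ [15]. Confinement thus coexists with a bounded form factor in a colour symmetric gauge restricted to its fundamental modular region. Such a restriction does not by itself imply the horizon condition of [2].

Theorem 2 requires strong coupling and large $b$. We have not proved a pointwise upper bound on $G$ at $b=1$, and we do not treat the continuum limit or the maximal Abelian gauge.

## Appendix A: The gauge-fixed measure

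Treat $z$ as a variable of the minimization, and fix $g_o=1$ at one block. The minimum value of $F_\alpha$ is a Lipschitz function of $U$. Wherever it is differentiable, its gradient in $U_\ell$ equals that of $\frac12\mathrm{dist}^2(U_\ell,z_\ell g_x^{-1}g_y)$, and so determines $z_\ell g_x^{-1}g_y$. Hence, almost surely, minima differ only by center valued transformations. We break such ties lexicographically in $z$.

By the area formula, the gauge-fixed field has the law

$$
\frac{(2\pi^2)^{N-1}}{Z}\,\mathbf 1_\Lambda(z,A)\,\det(nM)_o\prod_{x\ne o}\delta^3(\mathrm{div}\,nj)(x)\ e^{-S}\,dV .
\tag{5}
$$

Here $\Lambda$ is the set of selected minima, $Z$ is the partition function, and the subscript $o$ imposes $\psi_o=0$. The same formula holds on any connected graph with any gauge invariant action. Non-tree links that do not occur in (1) are written as $e^A$ with $|A|<\pi$.

**Lemma 1.** *Let $\kappa=2/3-24\beta>0$. Given $z$, the law of $A$ is centered and $\kappa$-strongly log-concave on a linear subspace.*

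*Proof.* Kim and McCann [16] proved that for each $y\in S^3$ the function

$$A\mapsto\mathrm{dist}^2(e^A,y)-|A|^2$$

is concave on $|A|\le\pi$. At fixed $z$, the change of $F_\alpha$ under any $(g,z')$ is half a sum of such functions plus a constant. So the section of $\Lambda$ is convex, as in the continuum theory [2].

Next,

$$\xi\cdot\Gamma(A)\xi=|\xi|^2-2\sum_{k\ge1}\frac{|A\times\xi|^2}{k^2\pi^2-|A|^2}$$

is concave in $A$. Thus $M$ is concave, and so is $\log\det M_o$.

Minus the logarithm of the Haar density $(\sin\theta/\theta)^2$ has Hessian at least $2/3$. Along a direction $A'$ we have $|S''|\le\beta\sum_P(\sum_{\ell\in P}|A'_\ell|)^2\le24\beta|A'|^2$. Finally, global colour symmetry makes the mean zero. ∎

The Brascamp–Lieb inequality [17] bounds the covariance of $A$ by $1/\kappa$. This proves Proposition 2(b).

Strong log-concavity also gives, for Lipschitz $X$ [17],

$$
P(X\ge\langle X\rangle+t)\le\exp\big(-\kappa t^2/2\,\mathrm{Lip}(X)^2\big).
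\tag{6}
$$

The same Hessian bounds give (6) for the Wilson measure before (1) is imposed; compare [18].

## Appendix B: Rare regions

From now on $\alpha<\pi$, except in the proof of Proposition 2(a).

A *cube* is either $T$ or a set $x+\{0,\dots,r\}^d$, where $r=2^k\le L/2$ and the coordinates of $x$ are multiples of $\max(1,r/4)$. We write $|Q|=r^d$ and $|T|=N$, and

$$\|f\|_{q,Q}=\Big(|Q|^{-1}\sum_{e\subset Q}|f_e|^q\Big)^{1/q}.$$

Cubes are *disjoint* if they share no site. A *test function* on $Q\neq T$ vanishes on $\partial Q$ and outside $Q$. A test function on $T$ has mean zero.

### Small eigenvalues

Define the $3\times3$ matrix $K_{e,Q}$ by

$$\xi\cdot K_{e,Q}\,\xi=\min\{M(\psi):\psi\text{ a test function on }Q,\ \nabla_e\psi=\xi\},$$

and let $k_{e,Q}$ be its lowest eigenvalue. A single-site test function shows that $K_{e,Q}\le C$. The following is an analogue of the Wegner–Minami estimates [19], with an extra power supplied by the Faddeev–Popov determinant.

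**Lemma 2.** *For large $n$, disjoint cubes $Q_i$ and edges $e_i\subset Q_i$ not lying in $\partial Q_i$,*

$$P(k_{e_i,Q_i}\le t_i,\ i=1,\dots,m)\le\prod_iCn^4t_i^2 .$$

*Proof.* The analytic surface $A\mapsto(A,\Gamma(A))\in\mathbb R^9$ lies in no affine hyperplane. Indeed, if $a\cdot A+\mathrm{tr}\,\Xi\Gamma(A)$ is constant, parity gives $a=0$. Then $\hat A\cdot\Xi\hat A=\mathrm{tr}\,\Xi$ for all $\hat A$, so $\Xi=0$.

Smooth compactly supported measures on such a surface have Fourier transforms with power decay [20]. Haar measure on $|A|\le\alpha$ is dominated by one of them. So for some fixed $n_0$, the sum of $(A_\ell,\Gamma(A_\ell))$ over $n_0$ Haar links has a bounded density.

Now contract each $e_i$ to a point, and let $M'$ be the Faddeev–Popov form of the contracted graph. We use three facts about (5).

1. We have $\det(nM)_o=\det(nM')_o\det(nK)$, where $K$ is the Schur complement in the variables $\nabla_{e_i}\psi$. Its diagonal blocks are at most $K_{e_i,Q_i}$. Fischer's inequality gives $\det K\le\prod_i\det K_{e_i,Q_i}$.
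2. The delta functions factor into those of the contracted graph and $\prod_i\delta^3(nj_{e_i}-I_i)$. Here $I_i$ is determined by the currents on uncontracted edges.
3. On $\Lambda$, the uncontracted edges satisfy the absolute gauge condition of the contracted graph. We keep only this condition and $K_{e_i,Q_i}\ge0$.

Select $n_0$ links on each $e_i$, and delete the plaquettes containing them from $S$ and $Z$. This costs a factor $C^m$.

Once $j_{e_i}$ is fixed, $nK_{e_i,Q_i}$ is the sum of $\Gamma$ over the selected links of $e_i$, plus a matrix independent of all selected links. The values of this sum for which $0\le k_{e_i,Q_i}\le t_i$ have Lebesgue measure at most $Cnt_i$. For these values $\det(nK_{e_i,Q_i})\le Cn^3t_i$. Integrating the selected links therefore gives at most $\prod Cn^4t_i^2$.

What remains is (5) for the contracted graph, which has total mass one. ∎

*Proof of Proposition 2(a).* For $b=1$, contract one edge and integrate its link against the delta function. The Haar density is bounded, so $\langle1/\det K_{e,T}\rangle\le C$. Since $K_{e,T}\le C$, this gives $\langle\mathrm{tr}\,K_{e,T}^{-1}\rangle\le C$. Finally, $\sum_e\langle\mathrm{tr}\,K_{e,T}^{-1}\rangle=3\sum_pG(p)$. ∎

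### Large fields

For $Q\ne T$, set $j=0$ on $\partial Q$ and extend it by odd reflection to a torus of side $2r$. The extension is divergence free and has mean $\bar j=0$. For $Q=T$, let $\bar j$ be the mean of $j$. In both cases $j=\bar j+\mathrm{curl}^\dagger\phi$, where the plaquette field $\phi$ has mean zero and $\sum|\nabla\phi|^2\le\sum|j|^2$.

Around a plaquette,

$$\sum_{i=1}^4\psi_i\times\psi_{i+1}=(\psi_3-\psi_1)\times(\psi_4-\psi_2).$$

Consequently, for test functions $\eta,\psi$ on $Q$, with $f=\nabla\psi$ and $\bar\psi_e=(\psi_x+\psi_y)/2$,

$$
M(\eta,\psi)=\sum_e\nabla\eta\cdot\big(\bar cf+hf+2\bar j\times\bar\psi\big).
\tag{7}
$$

The operator $h$ couples only edges of a common plaquette. Its entries in row $e$ are at most $CH_e$, where

$$H_e=|c_e-\bar c|+\sum_{P\ni e}|\phi_P|+L|\bar j| .$$

Call a cube $B\subset Q$ *admissible* if $|Q|<n^{100}$ or $|B|\ge|Q|^{1/64}$. Given $\varepsilon>0$, call $Q$ *rough* if $\|H\|_{30,B}>\varepsilon$ for some admissible $B$.

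**Lemma 3.** *As $n\to\infty$, $\langle H_e^{30}\rangle\to0$ uniformly. For fixed $\varepsilon$ and large $n$, disjoint cubes $Q_i$ are all rough with probability at most $\prod_i(n|Q_i|)^{-12}$.*

*Proof.* Let $W_e$ be the Wasserstein-1 distance between Haar measure and the empirical measure of the links on $e$. It is bounded, gauge invariant and $n^{-1/2}$-Lipschitz in the links. By (3) and the Peter–Weyl theorem, $\langle W_e\rangle\to0$.

As a function of $V$, the matrix $\Gamma$ is bounded and is continuous off the kink. Enclosing its entries between Lipschitz functions gives $|c_e-\bar c|\le\varepsilon'+C_{\varepsilon'}W_e$ for any $\varepsilon'>0$.

Since $d\ge3$, Sobolev's inequality gives

$$\|\phi\|_{\ell^{30}}\le\|\phi\|_{\ell^{2d/(d-2)}}\le C\|j\|_{\ell^2(Q)}\le Cn^{-1/2}\|A\|_{\ell^2(Q)} .$$

Also $L|\bar j|\le CN^{-1/6}n^{-1/2}\|A\|_{\ell^2}$. Given $z$, the fields $\phi$ and $\bar j$ are centered linear functions of $A$. So (6) proves the first claim.

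If $Q_i$ is rough, then on some admissible $B_i$ either $X_i=\|W\|_{30,B_i}$ or $X_i=\|\phi\|_{30,B_i}+L|\bar j|$ exceeds a fixed positive constant. Each $X_i$ has mean $o(1)$ and depends only on links in $Q_i$. Its Lipschitz constant is at most $l_i=Cn^{-1/2}|B_i|^{-1/30}$.

Apply (6) to $\sum X_i/l_i^2$, separately for the two types, conditioning on $z$ for the second. Combine the two bounds by Cauchy–Schwarz. The result is $\prod_i\exp(-c_\varepsilon n|B_i|^{1/15})$. There are at most $C|Q_i|^2$ choices of $B_i$ and type, and admissibility gives the second claim. ∎

## Appendix C: Soft cubes

Define the stiffness of a cube by minimizing over its nonzero test functions:

$$
s(Q)=\min_\psi\frac{M(\psi)}{|Q|\,\|\nabla\psi\|^2_{5/4,Q}} .
$$

Call $Q$ *soft* if $s(Q)\le\varepsilon$. Given $J>1$ and $0<\tau<1$, call $Q$ *branching* if $|Q|\ge n^{100}$ and some admissible $B_*\subset Q$ contains disjoint soft cubes of total volume at least $\tau|B_*|$, each of volume at most $\tau|B_*|/J$.

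**Lemma 4.** *For every $J$ there are $\tau,\varepsilon>0$, independent of $n$ and $L$, with the following property. If $Q$ is soft and not rough, then $|Q|\ge n^{100}$. Moreover, either $Q$ is branching or it has an edge with*

$$
k_{e,Q}\le C\,s(Q)\,|Q|^{-11/20}\le|Q|^{-11/20}.
\tag{8}
$$

*Proof.* If $|Q|<n^{100}$, then $H\le\varepsilon$ on every edge. By (7) and Poincaré's inequality, $M(\psi)\ge(\bar c-C\varepsilon)\sum|\nabla\psi|^2$. For small $\varepsilon$ this excludes softness.

So let $|Q|\ge n^{100}$, let $\psi$ be a minimizer, and put $f=\nabla\psi$. Choose $B_0\subset Q$ maximizing $|B|^{63/80}\|f\|_{5/4,B}$, and normalize $\|f\|_{5/4,B_0}=1$. Then

$$
\|f\|_{5/4,B}\le(|B_0|/|B|)^{63/80}\qquad\text{for all cubes }B\subset Q.
\tag{9}
$$

Some edge of $B_0$ has $|f_e|\ge c$. If $|B_0|<|Q|^{1/64}$, then (9) with $B=Q$ gives $M(\psi)\le s(Q)|Q|^{-11/20}$, and (8) follows. We may therefore assume that $B_0$ is admissible, and we show that $Q$ is branching.

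*Step 1: $f$ is concentrated.* Any subset of $Q$ of diameter at most $3r/4$ lies in a cube of side $r$ inside $Q$, for dyadic $r$ up to the side of $Q$. For $B\subset Q$ of side $r$, let $3B$ be the concentric triple. Let $B^+\subset Q$ be a cube of side $4r$ containing $3B\cap Q$, or $B^+=Q$ if $4r$ is too large. Put $B_{k+1}=B_k^+$ until $Q$ is reached.

The Euler–Lagrange equation is

$$
M(\eta,\psi)=s'\sum\nabla\eta\cdot|f|^{-3/4}f,\qquad s'=s(Q)\|f\|_{5/4,Q}^{3/4}\le\varepsilon .
\tag{10}
$$

Let $\Pi$ be the orthogonal projection onto gradients of test functions. By (7),

$$\bar cf=\Pi w,\qquad w=s'|f|^{-3/4}f-hf-2\bar j\times\bar\psi .$$

Since $5/6=4/5+1/30$, Hölder's inequality and (9) give $\|w\|_{6/5,B_k}\le C\varepsilon2^{-k}$. For the last term of $w$, which occurs only for $Q=T$, we used Poincaré's inequality along the chain $B_k,B_{k+1},\dots$. It gives $\|\bar\psi\|_{5/4,B_k}\le CL2^{-k}$.

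On a discrete torus, $\Pi$ has kernel $O((1+|x-y|)^{-d})$ and is bounded on $\ell^{6/5}$, uniformly in the size. These are the standard Calderón–Zygmund estimates; see [21]. They pass to cubes by odd reflection. Splitting $w$ into its part in $B_2$ and its parts in $B_{k+1}\setminus B_k$ yields

$$
\|f\|_{6/5,B_1}\le C\sum_k\|w\|_{6/5,B_k}\le C\varepsilon .
\tag{11}
$$

*Step 2: selection of cubes.* Let $\lambda$ be large, and let $\varepsilon$ be small depending on $\lambda$. By (11), edges with $|f_e|\le\lambda$ contribute at most $C\lambda^{1/20}\varepsilon^{6/5}|B_0|\le|B_0|/2$ to the sum $\sum_{B_0}|f|^{5/4}=|B_0|$.

For each other edge of $B_0$, take a largest cube $B\subset Q$ that contains it and has $\|f\|_{5/4,B}>\lambda$. By (9),

$$|B|\le\lambda^{-80/63}|B_0|,$$

so $B^+\subset B_1$. By maximality, $\|f\|_{5/4,B^+}\le\lambda$.

Select these cubes greedily, in order of decreasing size, so that the $B^+$ are disjoint. Each selected $B$ lies in a cube of 16 times its side, and these larger cubes can be chosen to cover all the unselected ones. By maximality the norm of $f$ on each larger cube is at most $\lambda$. Hence the selected cubes satisfy

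$$\sum|B|\ge c\lambda^{-5/4}|B_0| .$$

Discard those with $\|f\|_{6/5,B^+}>R\varepsilon$. By (11) their total volume is at most $CR^{-6/5}|B_0|$. For a suitable $R=R(\lambda)$, half of the lower bound remains.

*Step 3: each remaining $B^+$ is soft.* Let $r$ be the side of $B$. If $3B\subset Q$, let $v$ be $\psi$ minus its mean on $3B$. Otherwise let $v=\psi$, which then vanishes on a face of $B^+$. In both cases $\|v\|_{q,3B}\le Cr\|f\|_{q,B^+}$ for $q=6/5$ and $q=5/4$.

We use the cutoff device of Bella and Schäffner [22]. Let $\Sigma_k$, for $0\le k\le r$, be the shells of $3B$, running from $\partial B$ to $\partial(3B)$. For at least half of the indices $k<r$, the set $\Sigma_k\cup\Sigma_{k+1}$ carries at most a fraction $C/r$ of $\sum_{3B}(|v|^{6/5}+|rf|^{6/5})$. The faces of a shell have dimension at most three, where $W^{1,6/5}\subset L^2$. For these indices, therefore,

$$\sum_{\Sigma_k\cup\Sigma_{k+1}}|v|^2\le Cr^{d+1}R^2\varepsilon^2 .$$

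Let $\zeta$ equal 1 on $B$, be constant on shells, and vanish on and outside $\partial(3B)$. Let it decrease only at these indices, by at most $2/r$ each time. Then $\zeta v$ is a test function on $B^+$. Since $M$ annihilates constants,

$$
M(\zeta v)=M(\zeta^2v,\psi)-\sum_e(\nabla\zeta)^2\,v_x\cdot M_{xy}v_y .
$$

By (10), the first term is at most $C\varepsilon\lambda^{5/4}|B|$. The blocks $M_{xy}$ are bounded, so the second is at most $CR^2\varepsilon^2|B|$. On $B$ we have $\nabla(\zeta v)=f$, and $\|f\|_{5/4,B}>\lambda$. Thus

$$
s(B^+)\le C\big(\varepsilon\lambda^{-3/4}+R^2\varepsilon^2\lambda^{-2}\big)\le\varepsilon ,
$$

if first $\lambda$ is chosen large and then $\varepsilon$ small.

Take $B_*=B_1$ and $\tau=c\lambda^{-5/4}$. Since $80/63>5/4$, each $B^+$ has volume at most $\tau|B_*|/J$ when $\lambda$ is large. ∎

## Appendix D: Proof of Theorem 2

We first bound the probability of branching by a multiscale count in the manner of Fröhlich and Spencer [23].

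Call $Q$ *defective* if it is rough, or if $|Q|\ge n^{100}$ and some $k_{e,Q}\le|Q|^{-11/20}$. In the second alternative, Lemma 2 and a sum over $e$ give a factor $Cn^4|Q|^{-1/10}\le Cn^{-1}|Q|^{-1/20}$ per cube. Combining this with Lemma 3 by Cauchy–Schwarz, disjoint cubes satisfy

$$
P(\text{all }Q_i\text{ defective})\le\prod_i\omega(|Q_i|),\qquad\omega(v)=Cn^{-1/2}v^{-1/40}.
\tag{12}
$$

Suppose $Q$ is branching, and put $v_*=\tau|B_*|/J$. For a suitable absolute constant $c_1$, the numbers

$$a(v)=c_1\big[v^{-1/80}+(v/v_*)^{1/2}\big]$$

sum to at most 1 over the cube volumes $v\le v_*$. So for some $v$, the cube $B_*$ contains

$$m=\lceil a(v)\,\tau|B_*|/v\rceil$$

disjoint soft cubes of volume $v$.

Define *witnesses* for $Q$ recursively. The set $\{Q\}$ is a witness. If $|Q|\ge n^{100}$, so is the union of witnesses for $m$ disjoint cubes of volume $v$ in $B_*$, for any such pair $(B_*,v)$. We call these *composite*. By Lemma 4 and induction on size, every soft cube has a witness consisting of defective cubes. Every branching cube has a composite one.

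Give each witness the weight (12). We claim that the composite witnesses of $Q$ have total weight at most $|Q|^{-11}$. For $|Q|\ge n^{100}$ this is less than $\omega(|Q|)$, so the claim implies that all witnesses of $Q$ together weigh at most $2\omega(|Q|)$.

Assume the claim for smaller cubes. There are at most $4^d|B_*|/v$ cubes of volume $v$ in $B_*$. Using $\binom km\le(ek/m)^m$ and the first term of $a(v)$, a given pair $(B_*,v)$ contributes at most

$$
\big(C\tau^{-1}n^{-1/2}v^{-1/80}\big)^m\le\exp\big[-m(1+\log v)/80\big]
$$

for large $n$. The second term of $a(v)$ gives

$$m\ge c_1J(v_*/v)^{1/2}\ge\tfrac12c_1J\big(1+\log(v_*/v)\big).$$

The contribution is therefore at most $v_*^{-c_1J/160}$.

Fix $J$ with $c_1J/160\ge14\cdot64$. Then fix $\tau$ and $\varepsilon$ by Lemma 4, and finally take $n$ large. By admissibility, each pair contributes at most $C|Q|^{-14}$. There are at most $C|Q|^2$ pairs and $|Q|\ge n^{100}$, so the claim follows.

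Let $\mathcal B$ be the event that $T$ is rough or branching. The claim and Lemma 3 give

$$P(\mathcal B)\le2n^{-12}N^{-10}.$$

Let $t\le\varepsilon$. Off $\mathcal B$, the event $s(T)\le t$ implies $N\ge n^{100}$ and (8). By Lemma 2 its probability is at most $Cn^4N^{-1/10}t^2\le Ct^2$.

On $\mathcal B$ we use the crude bound $s(T)\ge cN^{-1}\min_ek_{e,T}$. With Lemma 2 it gives

$$
P(\mathcal B,\ s(T)\le t)\le P(\mathcal B)^{1/4}\,(Cn^4N^3t^2)^{3/4}\le Ct^{3/2}.
$$

Hence, uniformly in $L$ and in large $n$,

$$
\langle s(T)^{-5/4}\rangle\le C .
\tag{13}
$$

Finally, let $u$ be a normalized wave as in Section I, so that $|\nabla u|\le\sqrt2$. Put $\psi=-M^{-1}\Delta u$ and $f=\nabla\psi$. Then

$$
s(T)\|f\|_{5/4,T}^2\le\frac{M(\psi)}N=G_u=\frac1N\sum\nabla u\cdot f\le C\|f\|_{5/4,T},
$$

so $\|f\|_{5/4,T}\le C/s(T)$. We also have $M(u,\psi)=N$. Taking $\eta=u$ in (7) and using the Hölder and Poincaré inequalities gives

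$$
|\bar c\,G_u-1|\le C\,\|H\|_{5,T}\,/\,s(T).
$$

By (13) and Hölder's inequality,

$$
|\bar c\,G(p)-1|\le C\max_e\langle H_e^5\rangle^{1/5}.
$$

By Lemma 3 the right side tends to zero as $b\to\infty$, uniformly in $L$ and $p$. With (4), this is Theorem 2. ∎

## References

[1] T. Kugo and I. Ojima, Prog. Theor. Phys. Suppl. 66, 1 (1979).

[2] V. N. Gribov, Nucl. Phys. B 139, 1 (1978); D. Zwanziger, arXiv:0904.2380.

[3] J. Gattnar, K. Langfeld and H. Reinhardt, hep-lat/0403011.

[4] J. Greensite, Š. Olejník and D. Zwanziger, JHEP 05 (2005) 070.

[5] H. Reinhardt, hep-th/0610141.

[6] M. Quandt, H. Reinhardt and G. Burgio, arXiv:1001.3699; G. Burgio et al., arXiv:1503.09064.

[7] A. Cucchieri and T. Mendes, arXiv:0804.2371.

[8] I. L. Bogolubsky et al., Phys. Lett. B 676, 69 (2009).

[9] A. Sternbeck and L. von Smekal, arXiv:0811.4300.

[10] T. Balaban, Commun. Math. Phys. 95, 17 (1984); 98, 17 (1985).

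[11] E.-M. Ilgenfritz et al., arXiv:1010.5120.

[12] B. Simon and L. G. Yaffe, Phys. Lett. B 115, 145 (1982).

[13] K. Langfeld, G. Schulze and H. Reinhardt, hep-lat/0508007.

[14] P. de Forcrand and M. D'Elia, Phys. Rev. Lett. 82, 4582 (1999).

[15] K. Osterwalder and E. Seiler, Ann. Phys. 110, 440 (1978).

[16] Y.-H. Kim and R. J. McCann, arXiv:0806.0351 (nonnegative cross-curvature of the sphere and time-convexity of the sliding mountain).

[17] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. 22, 366 (1976); M. Ledoux, *The Concentration of Measure Phenomenon* (AMS, 2001).

[18] H. Shen, R. Zhu and X. Zhu, Commun. Math. Phys. 400, 805 (2023).

[19] F. Wegner, Z. Phys. B 44, 9 (1981); N. Minami, Commun. Math. Phys. 177, 709 (1996).

[20] E. M. Stein, *Harmonic Analysis* (Princeton, 1993), Ch. VIII, §3.2.

[21] M. Biskup, M. Salvi and T. Wolff, arXiv:1210.2371; P. Caputo and D. Ioffe, Ann. Inst. H. Poincaré Probab. Stat. 39, 505 (2003).

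[22] P. Bella and M. Schäffner, arXiv:1901.07958.

[23] J. Fröhlich and T. Spencer, Commun. Math. Phys. 88, 151 (1983).
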